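\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\fX}{\mathfrak X}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bF}{\mathbf{f}}
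\newcommand{\G}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\comr}[1]{[\![#1]\!]}
\newcommand{\twist}[1]{{}^\tau\!#1}

\begin{document}

\title{Exceptional $\cD$-elliptic sheaves and Frobenius descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, by Frobenius descent, of Papikian's theorem on
the endomorphism rings and the isomorphism classes of exceptional
$\cD$-elliptic sheaves.
\end{abstract}

\maketitle

\section{Introduction}

Deuring \cite{Deuring} showed that the endomorphisms of a
supersingular elliptic curve form a maximal order in a quaternion
algebra, and that the ideal classes of this order classify the
supersingular curves of the given characteristic. Gekeler
\cite[Thm.~4.3]{Gekeler} obtained the corresponding statement for
Drinfeld modules. The $\cD$-elliptic sheaves of Laumon, Rapoport and
Stuhler \cite{LRS} extend Drinfeld's theory by allowing
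multiplication by a central simple algebra, and Papikian \cite{Pap}
found a theorem of the same kind for them at a place where the algebra
ramifies.

To state it, let $F$ be the function field of a smooth projective
geometrically connected curve $X/\F_q$, with two distinct places $o$
and $\infty$. Take a central simple $F$-algebra $D$ of dimension $d^2$
with $\inv_\infty(D)=0$ and $\inv_o(D)=1/d$, and a maximal
$\cO_X$-order $\cD$ in it. A $\cD$-elliptic sheaf over
$\overline{\F}_o$ is \textit{exceptional} when, on its Dieudonn\'e
module at $o$, the Frobenius has the same image as a uniformizer of
$\cD_o$. Such a sheaf has a \textit{type} $\bF=(f_0,\dots,f_{d-1})$;
see Definition \ref{defExc}. Papikian's theorem \cite[Thm.~1.1]{Pap}
reads as follows.

\begin{thm}\label{thm-main}
Suppose $\E$ is an exceptional $\cD$-elliptic sheaf of type $\bF$ over
$\overline{\F}_o$, and write $\bar D$ for the central division
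$F$-algebra with
$$
\inv_\infty(\bar D)=1/d,\qquad \inv_o(\bar D)=0,\qquad
\inv_x(\bar D)=\inv_x(D)\quad (x\neq o,\infty).
$$
\begin{enumerate}
\item $\End(\E)$ is a hereditary $\cO_X$-order in $\bar D$, maximal
away from $o$ and of type $\bF$ at $o$.
\item Up to isomorphism, the exceptional $\cD$-elliptic sheaves $\E'$
of type $\bF$ over $\overline{\F}_o$ correspond bijectively to the
locally free right $\End(\E)$-modules $\cI$ of rank $1$, in such a way
that $\End(\E')$ is isomorphic to the left order of $\cI$.
\end{enumerate}
\end{thm}

The proof in \cite{Pap} is the only one we know of; the description of
the endomorphism ring reappears, for Drinfeld--Stuhler modules, in
\cite[Thm.~5.9]{PapDS}. That proof begins by working up to isogeny. It
identifies the endomorphism algebra through Drinfeld's classification
of $\varphi$-spaces \cite[App.~A]{LRS}, obtains an isogeny between
$\E$ and $\E'$ from the Honda--Tate theory of \cite[Ch.~9]{LRS}, and
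compares global with local endomorphisms through the structure theory
of Dieudonn\'e modules \cite[App.~B]{LRS}.

The proof given here uses none of these theories. It rests on one
observation: the Frobenius of an exceptional sheaf fails to be an
isomorphism only by right multiplication by a uniformizer of $\cD_o$,
and this factor cancels when one conjugates a $\cD$-linear map by
Frobenius. Consequently the vector bundle of \emph{all} $\cD$-linear
maps between the chains underlying $\E$ and $\E'$ descends from
$X\otimes\overline{\F}_o$ to $X$, and the descended bundle is
$\Hom(\E,\E')$. Thus every local homomorphism lies in a completion of
$\Hom(\E,\E')$, and both parts of the theorem follow from three short
local computations. The outside results we need are Lang's theorem for
$\GL_n$ and the textbook facts listed in \S\ref{sOrders}.

The descent principle is Drinfeld's lemma
\cite[Prop.~1.1]{DrinfeldFS}; we prove the case that we use. The
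closest earlier point of view is that of Spie\ss\ \cite{Spiess}, who
studies bimodules over hereditary orders whose Frobenius becomes an
isomorphism after a twist by a two-sided ideal. For supersingular
Drinfeld modules, Micheli and Papikian \cite{MP}, following Mornev,
study a vector bundle attached to the module of isogenies, taking
Gekeler's theorem as known. The local computations in \S\ref{sDieu}
are versions of those in \cite{Pap} and \cite[App.~B]{LRS}. In
particular, dividing the Frobenius by a uniformizer is the method of
\cite[Prop.~3.6]{Pap}, and goes back to Drinfeld \cite{DrinfeldSym};
see also \cite{Ribet}, \cite{Genestier}. The tensor construction in
Theorem \ref{thmBij} is the classical one (cf.\ \cite{Waterhouse}),
used as in \cite{Pap}. What we add is the global step, Proposition
\ref{propMain}, which takes the place of the isogeny theory.

When $\deg(\infty)=1$, the bijection in Theorem \ref{thm-main} is
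$\E'\mapsto\Hom(\E,\E')$. When $\deg(\infty)>1$, this map is not
injective (Remark \ref{remPole}), and one must first shift the indices
of $\E'$. We carry this out at the end of \S\ref{sEnd}, so that the
theorem is proved for every $\deg(\infty)$.

\vspace{0.1in}

\noindent\textbf{Notation.}

$\bullet$ $k=\overline{\F}_o$, and $\Fr_q$ is the $q$-th power map on
$k$. It acts on power series through their coefficients.

$\bullet$ $Y=X\otimes_{\F_q}k$, and $z$ is the point of $Y$ above $o$
given by $\F_o\subset k$. The letters $x$ and $y$ stand for closed
points of $X$ and of $Y$.

$\bullet$ $\sigma$ is the automorphism $\Id\otimes\Fr_q$ of the
function field $F\otimes_{\F_q}k$ of $Y$, and $\sigma y$ is the point
with local ring $\sigma(\cO_{Y,y})$. The points above $x$ form one
$\sigma$-orbit, of length $\deg(x)$. We put $q_x=q^{\deg(x)}$ and
$r=\deg(\infty)$.

$\bullet$ A subscript $x$ or $y$ indicates completion. For $y$ above
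$x$ we have $\cO_x=\F_x\comr{\pi_x}\subset\cO_y=k\comr{\pi_x}$, and
$\sigma^{\deg(x)}$ acts on $\cO_y$ as $\Fr_{q_x}$, with fixed ring
$\cO_x$.

$\bullet$ $V^\theta$ is the set of fixed points of a map
$\theta:V\to V$.

\section{Orders}\label{sOrders}

In this section and the next, $R=\F_q\comr{\pi}$ and $K=R[1/\pi]$. The
results will be applied to $R=\cO_x$, with $q_x$ in the role of $q$.
We take three local facts from \cite{Reiner}.

\begin{enumerate}
\item[(\textbf{O1})] The one-sided ideals of a maximal $R$-order $\cD$
in a central simple $K$-algebra are principal \cite[(17.3)]{Reiner}.
Hence a right $\cD$-module which is $R$-free of the same rank as $\cD$
is isomorphic to $\cD$.

\item[(\textbf{O2})] Let $\bF=(f_0,\dots,f_{d-1})$ consist of
non-negative integers with sum $d$. Divide $d\times d$ matrices into
blocks of sizes $f_i\times f_j$, and let $\T(\bF,R)\subset\M_d(R)$ be
the ring of matrices whose $(i,j)$ block is divisible by $\pi$
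whenever $i>j$. This order is hereditary \cite[(39.14)]{Reiner}. An
order isomorphic to it is said to have \textit{type} $\bF$.

\item[(\textbf{O3})] Let $R_d=\F_{q^d}\comr{\pi}$. The ring
$$
\Delta=\bigoplus_{i=0}^{d-1}\Pi^iR_d,\qquad \Pi^d=\pi,\qquad
\Pi a=\Fr_q(a)\Pi\quad(a\in R_d),
$$
is the maximal order of the central division $K$-algebra of invariant
$1/d$ \cite[\S14]{Reiner}.
\end{enumerate}
In \cite[\S2]{Pap} the blocks divisible by $\pi$ lie above the
diagonal, and the type of an order is taken up to permutation.
Reversing the basis shows that $\T(\bF,R)$ has type $\bF$ in that
sense too.

Globally, a central division $F$-algebra is determined by its local
invariants \cite[\S32]{Reiner}. An $\cO_X$-order in a central simple
$F$-algebra is a sheaf of algebras $\cA$ which is a vector bundle on
$X$ and has the given algebra as generic fibre. It is maximal, or
hereditary, exactly when every $\cA_x$ is. A coherent right
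$\cA$-module $\cI$ is locally free of rank $1$ as soon as
$\cI_x\cong\cA_x$ for all $x$: by Nakayama's lemma, a local section
congruent modulo $\pi_x$ to a generator of $\cI_x$ is a basis near
$x$. The \textit{left order} of such a module is the sheaf
$O_\ell(\cI)=\End_\cA(\cI)$.

\section{Dieudonn\'e modules}\label{sDieu}

Put $\cR=k\comr{\pi}$. Lang's theorem for $\GL_n$ \cite{Lang} says
that a finite dimensional $k$-vector space with an injective
(equivalently, bijective) $\Fr_q$-linear endomorphism has a basis of
fixed vectors. We use it in two forms.

\begin{lem}\label{lemLang}\hfill
\begin{enumerate}
\item Let $\theta$ be an injective $\Fr_q$-linear endomorphism of a
$k$-vector space $V$. If $V$ is an increasing union of finite
dimensional $\theta$-stable subspaces, then
$V=V^\theta\otimes_{\F_q}k$.
\item Let $\theta$ be a bijective $\Fr_q$-linear endomorphism of a
free $\cR$-module $M$ of finite rank. Then $M$ has a basis fixed by
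$\theta$, so $M=M^\theta\otimes_R\cR$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), apply Lang's theorem to each subspace. For (2), apply it to
each $M/\pi^nM$. The maps
$(M/\pi^{n+1}M)^\theta\to(M/\pi^nM)^\theta$ are surjective, because
they become so after tensoring with $k$. Hence a fixed basis of
$M/\pi M$ lifts to $M^\theta$, and the lift is a basis of $M$.
\end{proof}

\begin{defn}
Let $\cD$ be a maximal $R$-order in a central simple $K$-algebra of
dimension $d^2$. By a \textit{Dieudonn\'e $\cD$-module} we mean a pair
$(M,\psi)$, where $M$ is a right $\cD\otimes_R\cR$-module, free of
rank $d^2$ over $\cR$, and $\psi$ is an $\Fr_q$-linear bijection of
$M[1/\pi]$ commuting with $\cD$. We do not require $\psi M\subset M$.
Morphisms are the $\cD\otimes_R\cR$-linear maps which commute with
$\psi$ after $\pi$ is inverted.
\end{defn}

Suppose $\cD=\Delta$, and fix an $\F_q$-embedding of $\F_{q^d}$ in
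$k$. Then $M$ is the direct sum of the eigenspaces
$$
M_i=\{m\in M\ |\ m\cdot\la=\la^{q^i}m\text{ for all }
\la\in\F_{q^d}\subset\Delta\},\qquad i\in\Z/d\Z,
$$
and both $\Pi$ and $\psi$ raise the degree by $1$. We call $(M,\psi)$
\textit{exceptional of type $\bF$} if $\psi M=M\Pi$ and
$\dim_k(M_{i+1}/\psi M_i)=f_i$ for $0\leq i<d$. Since $\Pi^d=\pi$, the
$f_i$ then have sum $\dim_k(M/M\Pi)=d$.

\begin{prop}\label{propLocal}
Each of the following conditions determines a Dieudonn\'e $\cD$-module
$(M,\psi)$ up to isomorphism:
\begin{enumerate}
\item $\psi M=M$;
\item $\cD=\Delta$, and $(M,\psi)$ is exceptional of a given type
$\bF$;
\item $\cD=\M_d(R)$, $M\subset\psi M$, and $\psi^dM=\pi^{-1}M$.
\end{enumerate}
The ring $\End(M,\psi)$ is isomorphic to $\cD$, $\T(\bF,R)$ and
$\Delta$, respectively.
\end{prop}

\begin{proof}
(1) By Lemma \ref{lemLang}, $M=M^\psi\otimes_R\cR$, and
$M^\psi\cong\cD$ by (\textbf{O1}). The endomorphisms of $(M,\psi)$ are
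those of the right $\cD$-module $\cD$, namely the left
multiplications.

(2) The map $\theta(m)=\psi(m)\Pi^{-1}$ is an $\Fr_q$-linear bijection
of $M$ which preserves the grading and commutes with $\Pi$. Thus
$M=\La\otimes_R\cR$, where $\La=M^\theta$ is a $\Z/d\Z$-graded module,
finitely generated and torsion-free, over the discrete valuation ring
$S=R[\Pi]=\F_q\comr{\Pi}$. An $\cR$-linear map commutes with $\Delta$
and $\psi$ exactly when it respects the grading, $\Pi$ and $\theta$.
So morphisms between the pairs $(M,\psi)$ are the same as
degree-preserving $S$-linear maps between the modules $\La$.

The part of degree $i+1$ of $\La/\La\Pi$ has dimension $f_i$ over
$\F_q$. Lifting a homogeneous basis, we get an $S$-basis of $\La$ with
$f_i$ vectors of degree $i+1$, for $0\leq i<d$. This proves
uniqueness. In this basis an endomorphism is a matrix whose $(i,j)$
block has entries in the part of degree $j-i$ of $S$. That part is
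$\Pi^{j-i}R$ for $i\leq j$, and $\Pi^{j-i}\pi R$ for $i>j$.
Multiplying the $(i,j)$ block by $\Pi^{i-j}$ gives a ring isomorphism
onto $\T(\bF,R)$.

(3) Let $e_{ij}\in\M_d(R)$ be the matrix units. As
$M=\bigoplus_jLe_{1j}$ with $L=Me_{11}$, we may replace $M$ by the
rank-$d$ module $L$ and forget $\cD$. Put $\rho=\psi^{-1}$. The
successive quotients of
$$
L\supset\rho L\supset\dots\supset\rho^dL=\pi L
$$
have equal dimensions over $k$, so each has dimension $1$. The map
$\theta=\pi\psi^d$ is an $\Fr_{q^d}$-linear bijection of $L$, so Lemma
\ref{lemLang} provides $e\in L^\theta$ with $e\notin\rho L$. Then
$e,\rho e,\dots,\rho^{d-1}e$ is a basis of $L$, and $\rho^de=\pi e$.
This proves uniqueness.

It also shows that $u\mapsto u(e)$ is a bijection from $\End(L,\psi)$
onto
$$
\{e'\in L\ |\ \rho^de'=\pi e'\}=L^\theta
=\bigoplus_{i=0}^{d-1}R_d\,\rho^ie.
$$
Let $\varpi$ and $[a]$, for $a\in R_d$, be the endomorphisms sending
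$e$ to $\rho e$ and to $ae$. Since $\varpi^i[a]$ sends $e$ to
$a\rho^ie$, we have $\End(L,\psi)=\bigoplus_{i=0}^{d-1}\varpi^i[R_d]$.
Evaluation at $e$ gives $[a][b]=[ab]$, $\varpi^d=[\pi]$ and
$\varpi[a]=[\Fr_q(a)]\varpi$. This is the ring $\Delta$.
\end{proof}

\section{$\cD$-elliptic sheaves}\label{sDES}

From now on $D$ and $\cD$ are as in the introduction. We identify
$\cD_\infty$ with $\M_d(\cO_\infty)$, and $\cD_o$ with the ring
$\Delta$ over $\cO_o$.

\begin{defn}[\cite{LRS}, {\cite[Def.~4.1]{Pap}}]\label{defDES}
A \textit{$\cD$-elliptic sheaf} $\E=(\cE_i,j_i,t_i)_{i\in\Z}$ of
characteristic $o$ over $k$ consists of right
$\cD\otimes_{\F_q}k$-modules $\cE_i$ which are vector bundles of rank
$d^2$ on $Y$, together with $\cD\otimes_{\F_q}k$-linear injections
$$
j_i:\cE_i\to\cE_{i+1},\qquad
t_i:\twist{\cE_i}=(\Id_X\otimes\Fr_q)^\ast\cE_i\to\cE_{i+1},
$$
such that for all $i$:
\begin{enumerate}
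\item $j_i\circ t_{i-1}=t_i\circ\twist{j_{i-1}}$;
\item the composite $\cE_i\to\cE_{i+dr}$ of the maps $j$ is identified
with $\cE_i\subset\cE_i(\infty)$;
\item the cokernel of $j_i$ has length $d$;
\item the cokernel of $t_i$ is a $k$-vector space of dimension $d$
placed at $z$.
\end{enumerate}
We write $\Hom(\E,\E')$ for the sheaf on $X$ whose sections over $U$
are the families of $\cD\otimes_{\F_q}k$-linear maps $\cE_i\to\cE'_i$
over $U\otimes k$ commuting with the $j_i$ and the $t_i$. We put
$\End(\E)=\Hom(\E,\E)$.
\end{defn}

Using the $j_i$, we regard the $\cE_i$ as an increasing chain of
subsheaves of their common generic fibre $N$. By (2), the lattice
$\cE_{i,y}\subset N_y$ is independent of $i$ unless $y$ lies above
$\infty$. By (1), all the $t_i$ induce the same $\sigma$-linear
bijection $\varphi$ of $N$, which commutes with $D$. It extends to
bijections $N_y\to N_{\sigma y}$, and (4) gives
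\begin{equation}\label{eqFrob}
\varphi(\cE_{i,y})=\cE_{i+1,\sigma y}\qquad\text{if }\sigma y\neq z.
\end{equation}

The sheaf $\cE_0/\cE_{-1}$ has length $d$ and is supported above
$\infty$. Each of its stalks is a module over $\M_d(k)$, so the
support is a single point $p$. We call $p$ the \textit{pole} of $\E$.
By \eqref{eqFrob}, $\cE_i/\cE_{i-1}$ is supported at $\sigma^ip$,
which equals $p$ only when $r$ divides $i$. Hence
\begin{equation}\label{eqPole}
\cE_{i,p}=\cE_{nr,p}=\varphi^{nr}(\cE_{0,p})\qquad
\text{for }nr\leq i<(n+1)r.
\end{equation}

For every $x\neq o,\infty$ fix a point $y(x)$ above $x$, and put
$y(o)=z$ and $y(\infty)=p$. The \textit{Dieudonn\'e module of $\E$ at
$x$} is the Dieudonn\'e $\cD_x$-module
$$
M_x(\E)=(\cE_{0,y(x)},\ \varphi^{\deg(x)}).
$$
For $x\neq o,\infty$ it falls under case (1) of Proposition
\ref{propLocal}, by \eqref{eqFrob}. For $x=\infty$ it falls under case
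(3), by \eqref{eqPole} and Definition \ref{defDES}(2).

\section{Endomorphism rings}\label{sEnd}

\begin{defn}\label{defExc}
$\E$ is \textit{exceptional of type $\bF$} if $M_o(\E)$ is.
\end{defn}

By \eqref{eqFrob}, $\cE_{0,\sigma^nz}=\varphi^n(\cE_{0,z})$ for
$0\leq n<\deg(o)$. So the condition
$\varphi^{\deg(o)}(\cE_{0,z})=\cE_{0,z}\Pi$ implies the same equality
at every point above $o$, which is the form in which
\cite[Def.~5.1]{Pap} states it. Taking $n=\deg(o)-1$, we can also
write the condition as $\varphi(\cE_{0,\sigma^{-1}z})=\cE_{0,z}\Pi$.
Thus an exceptional $\E$ satisfies, for all $i$ and all $y$,
\begin{equation}\label{eqExc}
\varphi(\cE_{i,y})=\cE_{i+1,\sigma y}\cdot c_y,\qquad
c_y=\begin{cases}\Pi,&\sigma y=z;\\ 1,&\sigma y\neq z.\end{cases}
\end{equation}
The next proof works because $c_y$ does not depend on $\E$.

\begin{prop}\label{propMain}
Let $\E$ and $\E'$ be exceptional, with the same pole. Then
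$\Hom(\E,\E')$ is a vector bundle on $X$, and for every $x$ the
natural map
$$
\Hom(\E,\E')_x\to\Hom(M_x(\E),M_x(\E'))
$$
is an isomorphism.
\end{prop}

\begin{proof}
Let $W=\Hom_{D\otimes k}(N,N')$. Let $\cH$ be the sheaf on $Y$ whose
sections over an open set are the $u\in W$ which map $\cE_i$ into
$\cE'_i$ over that set for all $i$. No compatibility with Frobenius is
imposed. By Definition \ref{defDES}(2), it is enough to consider
$0\leq i<dr$. So $\cH$ is a vector bundle with generic fibre $W$, and
$$
\cH_y=\{u\in W_y\ |\ u(\cE_{i,y})\subset\cE'_{i,y}
\text{ for all }i\}.
$$
The formula $\Phi(u)=\varphi'\circ u\circ\varphi^{-1}$ defines a
$\sigma$-linear bijection of $W$, and bijections
$W_y\to W_{\sigma y}$. By \eqref{eqExc}, $u$ lies in $\cH_y$ if and
only if
$$
\Phi(u)(\cE_{i+1,\sigma y}\cdot c_y)\subset
\cE'_{i+1,\sigma y}\cdot c_y\qquad\text{for all }i.
$$
Right multiplication by $c_y$ is invertible on $N_{\sigma y}$ and
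$N'_{\sigma y}$ and commutes with $\Phi(u)$, so it cancels. Therefore
\begin{equation}\label{eqKey}
\Phi(\cH_y)=\cH_{\sigma y}\qquad\text{for every }y.
\end{equation}
In particular $\Phi$ acts $\cO_X$-linearly on the direct image of
$\cH$ on $X$. By definition $\Hom(\E,\E')$ is the kernel of $\Phi-1$
there, so it is quasi-coherent.

Let $U\subset X$ be a non-empty affine open set, and let $\Sigma$ be
the pull-back to $Y$ of the reduced divisor $X-U$. Then
$$
\G(U\otimes k,\cH)=\bigcup_{n\geq0}\G(Y,\cH(n\Sigma)).
$$
The spaces on the right are finite dimensional because $Y$ is
projective, and they are $\Phi$-stable by \eqref{eqKey}. Lemma
\ref{lemLang} gives
$$
\G(U\otimes k,\cH)=\G(U,\Hom(\E,\E'))\otimes_{\F_q}k.
$$
Thus the pull-back of $\Hom(\E,\E')$ to $Y$ is $\cH$, and
$\Hom(\E,\E')$ is a vector bundle by faithful flatness.

Completing at $y=y(x)$, we get
$\cH_y=\Hom(\E,\E')_x\otimes_{\cO_x}\cO_y$, with $\Phi^{\deg(x)}$
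acting as $1\otimes\Fr_{q_x}$. Hence $\Hom(\E,\E')_x$ is the set of
$u\in W_y$ which intertwine $\varphi^{\deg(x)}$ with
$(\varphi')^{\deg(x)}$ and satisfy $u(\cE_{i,y})\subset\cE'_{i,y}$ for
all $i$. For an intertwining map the inclusion with $i=0$ implies all
the others: this is trivial if $x\neq\infty$, and follows from
\eqref{eqPole} if $x=\infty$. So the set in question is
$\Hom(M_x(\E),M_x(\E'))$.
\end{proof}

For the rest of the paper, fix an exceptional $\E$ of type $\bF$ with
pole $p$, and put $\cA=\End(\E)$.

\begin{thm}\label{thmEnd}
$\cA$ is a hereditary $\cO_X$-order in $\bar D$. It is maximal at each
$x\neq o$, and $\cA_o\cong\T(\bF,\cO_o)$.
\end{thm}

\begin{proof}
By Propositions \ref{propMain} and \ref{propLocal}, $\cA$ is a vector
bundle, $\cA_x\cong\cD_x$ for $x\neq o,\infty$,
$\cA_o\cong\T(\bF,\cO_o)$, and $\cA_\infty$ is the maximal order of
the central division $F_\infty$-algebra of invariant $1/d$. The
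generic fibre of $\cA$ is a central division $F$-algebra, since its
completion at $\infty$ is a central division $F_\infty$-algebra. It
has the same local invariants as $\bar D$, so it is isomorphic to
$\bar D$.
\end{proof}

Let $\fX_\bF$ be the set of exceptional $\cD$-elliptic sheaves of type
$\bF$ up to isomorphism, and $\fX_{\bF,p}$ the subset of those with
pole $p$. If $r=1$, the two sets coincide.

\begin{thm}\label{thmBij}
Sending $\E'$ to $\cI=\Hom(\E,\E')$ identifies $\fX_{\bF,p}$ with the
set of locally free right $\cA$-modules of rank $1$ up to isomorphism.
Moreover, $\End(\E')\cong O_\ell(\cI)$.
\end{thm}

\begin{proof}
Let $\cI$ be a locally free right $\cA$-module of rank $1$. The maps
$j_i$ and $t_i$ are $\cA$-linear, and $\cI$ and $\cA$ are defined on
$X$, so we can form
$$
\cI\otimes_\cA\E=
(\cI\otimes_\cA\cE_i,\ 1\otimes j_i,\ 1\otimes t_i)_{i\in\Z}.
$$
Locally on $X$ this is isomorphic to $\E$. It is therefore a
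$\cD$-elliptic sheaf, exceptional of type $\bF$ and with pole $p$. The
natural maps
$$
\cI\to\Hom(\E,\cI\otimes_\cA\E),\qquad
O_\ell(\cI)\to\End(\cI\otimes_\cA\E)
$$
are isomorphisms, since a local trivialization of $\cI$ turns each of
them into the identity of $\cA$.

Conversely, let $\E'\in\fX_{\bF,p}$ and $\cI=\Hom(\E,\E')$.
Proposition \ref{propLocal} gives an isomorphism
$\alpha_x:M_x(\E)\to M_x(\E')$ for every $x$. By Proposition
\ref{propMain}, whose maps respect composition, $\alpha_x$ is an
element of $\cI_x$ with a two-sided inverse in $\Hom(\E',\E)_x$. Hence
$\cI_x=\alpha_x\cA_x$, and $\cI$ is locally free of rank $1$. On the
completed stalks at the points above $x$, the evaluation morphism
$\cI\otimes_\cA\E\to\E'$ is identified with the invertible map
$\alpha_x$. So it is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Part (1) is Theorem \ref{thmEnd}. By Theorem \ref{thmBij}, part (2)
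follows once we have a bijection $\fX_\bF\to\fX_{\bF,p}$ which
preserves endomorphism rings. For $n\in\Z$ let
$\E'[n]=(\cE'_{i+n},j'_{i+n},t'_{i+n})_{i\in\Z}$. This shift preserves
the type and the endomorphism ring, moves the pole by $\sigma^n$, and
adds $nd$ to the degree of $\cE'_0$. In particular $\Z$ acts freely on
$\fX_\bF$. In each orbit choose an $\E'$ with pole $p$. The members of
that orbit with pole $p$ are the $\E'[nr]$, so
$\E'[n]\mapsto\E'[nr]$ is the required bijection.
\end{proof}

\begin{rem}\label{remPole}
If $r>1$, the condition on the pole in Theorem \ref{thmBij} cannot be
dropped, and it should be added to \cite[Thm.~5.4]{Pap}. Indeed, let
$u$ be a section of $\Hom(\E,\E[1])$ near $\infty$. As
$\cE_{1,p}=\cE_{0,p}$, the map $u$ preserves $\cE_{0,p}$. Since $u$
commutes with $\varphi$, \eqref{eqPole} and \eqref{eqFrob} show that
it preserves $\cE_{i,y}$ for all $i$ and all $y$ above $\infty$. Thus
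$\Hom(\E,\E[1])=\Hom(\E,\E)$, although $\E[1]\not\cong\E$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Deuring}
M.~Deuring, \emph{Die Typen der Multiplikatorenringe elliptischer
Funktionenk\"orper}, Abh. Math. Sem. Hansischen Univ. \textbf{14}
(1941), 197--272.

\bibitem{DrinfeldSym}
V.~Drinfeld, \emph{Coverings of $p$-adic symmetric regions}, Funct.
Anal. Appl. \textbf{10} (1976), 107--115.

\bibitem{DrinfeldFS}
V.~Drinfeld, \emph{Varieties of modules of $F$-sheaves}, Funct. Anal.
Appl. \textbf{21} (1987), 107--122.

\bibitem{Gekeler}
E.-U.~Gekeler, \emph{On finite Drinfeld modules}, J. Algebra
\textbf{141} (1991), 187--203.

\bibitem{Genestier}
A.~Genestier, \emph{Espaces sym\'etriques de Drinfeld}, Ast\'erisque
\textbf{234} (1996).

\bibitem{Lang}
S.~Lang, \emph{Algebraic groups over finite fields}, Amer. J. Math.
\textbf{78} (1956), 555--563.

\bibitem{LRS}
G.~Laumon, M.~Rapoport, and U.~Stuhler, \emph{$\cD$-elliptic sheaves
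and the Langlands correspondence}, Invent. Math. \textbf{113} (1993),
217--338.

\bibitem{MP}
G.~Micheli and M.~Papikian, \emph{Stabilization of isogeny spaces
between supersingular Drinfeld modules}, preprint (2026),
arXiv:2604.17080.

\bibitem{Pap}
M.~Papikian, \emph{Endomorphisms of exceptional $\cD$-elliptic
sheaves}, Math. Z. \textbf{266} (2010). All references are to the
preprint of January 2009, arXiv:0901.3689.

\bibitem{PapDS}
M.~Papikian, \emph{Drinfeld--Stuhler modules}, arXiv:1701.00738.

\bibitem{Reiner}
I.~Reiner, \emph{Maximal orders}, Academic Press, 1975.

\bibitem{Ribet}
K.~Ribet, \emph{Bimodules and abelian surfaces}, Algebraic number
theory, Adv. Stud. Pure Math. \textbf{17} (1989), 359--407.

\bibitem{Spiess}
M.~Spie\ss, \emph{Twists of Drinfeld--Stuhler modular varieties}, Doc.
Math., Extra Volume: Andrei A. Suslin's Sixtieth Birthday (2010),
595--654.

\bibitem{Waterhouse}
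W.~Waterhouse, \emph{Abelian varieties over finite fields}, Ann. Sci.
\'Ecole Norm. Sup. (4) \textbf{2} (1969), 521--560.

\end{thebibliography}

\end{document}
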